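\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{THM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\e}{\mathcal{E}}
\newcommand{\te}{\widetilde{\mathcal{E}}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\la}{\lambda}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cl}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Actions on Hochschild complexes without resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wahl and Westerland that an extension of the Hochschild core category of a prop acts on the Hochschild complexes of algebras over that prop. The iterated Hochschild complex is isomorphic to an underived tensor product over the prop, and the extension acts on this tensor product by composition. The argument is the same for reduced complexes, and it gives the homotopy and equivariant forms of the theorem as well.
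\end{abstract}

\maketitle

Additional structure on an algebra often produces operations on its Hochschild complex. Chains on moduli spaces of surfaces act when the algebra is Frobenius up to homotopy \cite{Cos,KS}, and Sullivan diagrams act when it is strictly Frobenius \cite{TZ}. Wahl and Westerland \cite{WW} derived these actions from one general theorem, which we reprove here.

Let $\e$ be a prop with $\Ai$--multiplication. Every dg-functor $\Phi:\e\to\Ch$ has iterated Hochschild complexes $C^n(\Phi)(m)$. When $\Phi$ is given by an $\e$--algebra $A$, these are the complexes $C(A,A)^{\ot n}\ot A^{\ot m}$. An \emph{extension} $\te$ of the Hochschild core category $C\e$ is a monoidal dg-category, with objects pairs $[n,m]$, whose morphisms from $[0,p]$ to $[n,m]$ form the complex $C^n(\e(p,-))(m)$. Precise definitions are in Section~\ref{defs}.

\begin{THM}[Wahl--Westerland; see Theorem~\ref{action} for the general form]
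Let $\te$ be an extension of $C\e$. Every $\e$--algebra $A$ admits chain maps
\[
C(A,A)^{\ot n}\ot A^{\ot m}\ot\te([n,m],[n',m'])\longrightarrow C(A,A)^{\ot n'}\ot A^{\ot m'}
\]
that respect composition in $\te$ and are natural in $A$. The analogous statement holds for reduced Hochschild complexes.
\end{THM}

The proof rests on an isomorphism of chain complexes
\[
C^n(\Phi)(m)\ \cong\ \Phi\ot_\e\te(-,[n,m]),
\]
which we obtain by writing down a map in each direction (Lemma~\ref{key}). On the right-hand side $\te$ acts by composition. This proves the Main Theorem as soon as one identifies $C^n(\Phi)(m)$ with $C(A,A)^{\ot n}\ot A^{\ot m}$. The remaining clauses of the general theorem follow by multiplying tensors factor by factor.

\smallskip

The proof in \cite{WW} goes through a double bar resolution of $\Phi$. It uses the homotopy invariance of the Hochschild complex, an explicit section of the resolution on Hochschild chains, and a second bar construction for equivariance. The reduced case needs a further argument, because the section is not defined there. None of these steps is needed here, and we use only the definitions of \cite{WW}. The resulting action is the same (Section~\ref{explicit}). The geometric work of constructing particular extensions is unaffected.

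The ideas we use have the following sources. Costello \cite{Cos} extended open field theories by a derived tensor product, and in Section~7 of that paper he recognized the normalized Hochschild complex as a tensor product with a module of annuli. The analogue of Lemma~\ref{key} for the bar construction is \cite[Ex.~5.6]{WW}. Closest to our argument is Wahl's Yoneda-type description \cite[Thm.~2.1]{Wah} of all operations natural in $\Phi$ as an iterated coHochschild complex. It offers a second route to the action, by mapping $\te$ to that complex of operations; our proof needs neither the complex nor the identification of its differential. Left Kan extensions are used for specific cobordism $\infty$--categories in \cite{BSZ,BZ}. Finally, Lemma~\ref{key} is a form of the co-Yoneda lemma \cite{Kel}, and Proposition~\ref{prod} is the usual product on a Kan extension, in the spirit of \cite{Day}. Our contribution is the observation that the \emph{ordinary} Kan extension is already the required chain complex, for every $\e$, $\te$ and $\Phi$, and that the whole theorem follows from this.

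\smallskip

Sections~\ref{conv} and~\ref{defs} contain the definitions, and Section~\ref{main} contains the entire proof. Section~\ref{comp} adds two complements on which the proof does not depend.

\section{Conventions and terminology}\label{conv}

Chain complexes are over $\Z$, with the Koszul sign rule, and all categories and functors are enriched in them. We compose from left to right. Thus a functor $\Phi$ to $\Ch$ is a right module, and we write $xf$ for the image of $x\in\Phi(X)$ under $f:X\to Y$.

Monoidal categories are strict, with product written $+$ on objects and $\bx$ on morphisms. A functor $\Phi$ to $\Ch$ is \emph{monoidal} if it has chain maps $\bx:\Phi(X)\ot\Phi(Y)\to\Phi(X+Y)$ and $\Z\to\Phi(0)$ forming an associative, unital product such that
\begin{equation}\label{nat}
(x\bx y)(f\bx g)=(-1)^{|y||f|}\,xf\bx yg.
\end{equation}
When $x$ and $y$ are morphisms, \eqref{nat} is the interchange law of the category. We call $\Phi$ \emph{split} if its structure maps are isomorphisms, and \emph{h-split} if they are quasi-isomorphisms. If the category has a symmetry $\tau$, then $\Phi$ is \emph{symmetric} when
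\begin{equation}\label{sym}
(x\bx y)\tau=(-1)^{|x||y|}\,y\bx x.
\end{equation}

A \emph{prop with $\Ai$--multiplication} is a symmetric monoidal category $\e$ with objects $0,1,2,\dots$, together with morphisms $m_r\in\e(r,1)$ of degree $r-2$, for $r\ge2$, satisfying the $\Ai$--relations. Equivalently, it comes with a symmetric monoidal functor $i:\Ai\to\e$ that is the identity on objects. The multiplication is \emph{unital} if a strict unit in $\e(0,1)$ is also given. An \emph{$\e$--algebra} is a split symmetric monoidal functor $\Phi:\e\to\Ch$, with underlying complex $A=\Phi(1)$.

For a right $\e$--module $\Phi$ and a left $\e$--module $N$, the complex $\Phi\ot_\e N$ is the quotient of $\bigoplus_p\Phi(p)\ot N(p)$ by the relations $xe\ot v=x\ot ev$, for $e$ a morphism of $\e$. We write $\cl{x}{v}$ for the class of $x\ot v$.

\section{Hochschild complexes and extensions}\label{defs}

This section recalls the objects that occur in the theorem, following \cite[Sec.~5]{WW}.

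\subsection{The Hochschild complex of a functor}

Let $l_k$ be a symbol of degree $k-1$. Let $f_{k,j}\in\e(k,j)$, for $j<k$, be the signed sum of the ways of applying $m_{k-j+1}$ to cyclically consecutive inputs, as in the usual Hochschild differential. For any functor $\Phi:\e\to\Ch$, set
\begin{gather*}
C(\Phi)(m)=\bigoplus_{k\ge1}\Phi(k+m)\ot l_k,\\
d(x\ot l_k)=dx\ot l_k+(-1)^{|x|}\sum_{j<k}x(f_{k,j}\bx 1_m)\ot l_j.
\end{gather*}
For an $\e$--algebra, $C(\Phi)(0)$ is the Hochschild complex $C(A,A)$. The rule $(x\ot l_k)e=(-1)^{|l_k||e|}x(1_k\bx e)\ot l_k$ makes $C(\Phi)$ a functor on $\e$, so the construction can be repeated.

For $X=[n,m]$ we write $C_\Phi(X)=C^n(\Phi)(m)$. Given positive integers $\bk=(k_1,\dots,k_n)$, put $l_\bk=l_{k_1}\ot\dots\ot l_{k_n}$ and $p_\bk=k_1+\dots+k_n+m$. Then
\begin{equation}\label{cx}
\begin{gathered}
C_\Phi(X)=\bigoplus_\bk\Phi(p_\bk)\ot l_\bk,\\
d(x\ot l_\bk)=dx\ot l_\bk+(-1)^{|x|}\sum_\bj xf_{\bk,\bj}\ot l_\bj.
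\end{gathered}
\end{equation}
Here $\bj$ is obtained from $\bk$ by lowering one entry $k_a$ to $j_a$, and $f_{\bk,\bj}=\pm\,1\bx f_{k_a,j_a}\bx 1$. All we will need to know about the morphisms $f_{\bk,\bj}$ is that they do not depend on $\Phi$.

Suppose the multiplication is unital. An element $xu\ot l_\bk$ is \emph{degenerate} if $u\in\e(p_\bk-1,p_\bk)$ inserts the unit into one of the $n$ blocks of sizes $k_1,\dots,k_n$, in a position other than the first of that block. Degenerate elements span a subcomplex, for the usual reason: $m_r$ vanishes on the unit for $r\geq3$, the two terms applying $m_2$ to it cancel, and all other terms stay degenerate. The quotient is the \emph{reduced} complex.

We treat both versions at once. In the \emph{reduced case}, $C$ denotes the reduced construction throughout, including in the next definition.

\subsection{Extensions}

Pairs $[n,m]$ are added coordinatewise, and we abbreviate $[0,p]$ to $p$. The \emph{Hochschild core category} $C\e$ has these pairs as objects. Its only nonzero morphism complexes are
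\[
C\e(p,X)=C_{\e(p,-)}(X).
\]
In particular $C\e(p,q)=\e(p,q)$. Composition and product are given by
\begin{align}
e\,(g\ot l_\bk)&=eg\ot l_\bk,\label{corecomp}\\
(g\ot l_\bk)\bx(g'\ot l_{\bk'})&=(-1)^{|l_\bk||g'|}(g\bx g')s\ot l_{\bk\bk'}.\label{coreprod}
\end{align}
Here $\bk\bk'$ is the concatenation, and $s$ is the permutation in $\e$ that takes blocks of sizes $(\bk,m,\bk',m')$ to the order $(\bk,\bk',m,m')$.

\begin{Def}
An \emph{extension} of $C\e$ is a monoidal category $\te$ with the same objects, such that $\te(p,X)=C\e(p,X)$ for all $p$ and $X$, and in which \eqref{corecomp} and \eqref{coreprod} hold. It is \emph{symmetric} if it has a symmetry restricting to that of $\e$.
\end{Def}

\section{The action}\label{main}

Fix a prop with $\Ai$--multiplication $\e$, an extension $\te$ of $C\e$, and a functor $\Phi:\e\to\Ch$.

\subsection{The Hochschild complex as a tensor product}

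For $X=[n,m]$ and $\bk=(k_1,\dots,k_n)$, let
\[
\ell_\bk=1_{p_\bk}\ot l_\bk\ \in\ \te(p_\bk,X).
\]
By \eqref{corecomp}, we have $g\ot l_\bk=g\,\ell_\bk$ for all $g\in\e(p,p_\bk)$.

\begin{lem}\label{key}
There is an isomorphism of chain complexes, natural in $\Phi$,
\[
\theta:\Phi\ot_\e\te(-,X)\longrightarrow C_\Phi(X),\qquad \cl{x}{g\ot l_\bk}\longmapsto xg\ot l_\bk.
\]
\end{lem}

\begin{proof}
The map is well defined because $(xe)g=x(eg)$, and it is visibly natural. By \eqref{cx} for $\e(p,-)$, it sends $d\cl{x}{g\ot l_\bk}$ to
\[
\big((dx)g+(-1)^{|x|}x\,dg\big)\ot l_\bk+(-1)^{|x|+|g|}\sum_\bj xgf_{\bk,\bj}\ot l_\bj,
\]
which is $d(xg\ot l_\bk)$ by \eqref{cx} for $\Phi$. The map $x\ot l_\bk\mapsto\cl{x}{\ell_\bk}$ is inverse to $\theta$, since $\theta\cl{x}{\ell_\bk}=x\ot l_\bk$ and $\cl{xg}{\ell_\bk}=\cl{x}{g\ot l_\bk}$.

Both formulas remain well defined in the reduced case. The first takes $\cl{x}{gu\ot l_\bk}$ to the degenerate element $xgu\ot l_\bk$. The second takes $xu\ot l_\bk$ to $\cl{x}{u\ot l_\bk}=0$.
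\end{proof}

From now on we identify the two sides of $\theta$. For $f\in\te(X,Y)$, define
\begin{equation}\label{act}
\cl{x}{v}\,f=\cl{x}{vf}.
\end{equation}
Composition in $\te$ is an associative and unital chain map, so \eqref{act} is well defined and gives the following.

\begin{cor}\label{functor}
Formula \eqref{act} makes $C_\Phi$ a functor $\te\to\Ch$. It restricts to $\Phi$ on $\e$ and is natural in $\Phi$.\qed
\end{cor}

\subsection{Products}

\begin{prop}\label{prod}
If $\Phi$ is monoidal, then so is $C_\Phi:\te\to\Ch$, naturally in $\Phi$, with product
\begin{equation}\label{mult}
\cl{x}{v}\bx\cl{y}{w}=(-1)^{|v||y|}\cl{x\bx y}{v\bx w}.
\end{equation}
If $\Phi$ is split, so is $C_\Phi$. If $\Phi$ and $\te$ are symmetric, so is $C_\Phi$.
\end{prop}

\begin{proof}
Formula \eqref{mult} is the tensor product of the products of $\Phi$ and of $\te$, so it is a chain map, associative and unital. It respects the relations of $\ot_\e$: by \eqref{nat} for $\Phi$ and for $\te$,
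\[
\cl{xe}{v}\bx\cl{ye'}{w}=(-1)^{(|e|+|v|)|y|}\cl{x\bx y}{ev\bx e'w}=\cl{x}{ev}\bx\cl{y}{e'w}.
\]
For the elements $\cl{x}{v}$ and $\cl{y}{w}$, both sides of \eqref{nat} equal
\[
(-1)^{|v||y|+|w||f|}\cl{x\bx y}{vf\bx wg}.
\]
So $C_\Phi$ is monoidal.

In the symmetric case, naturality of $\tau$ gives $(v\bx w)\tau=(-1)^{|v||w|}\tau(w\bx v)$. The right-hand $\tau$ lies in $\e$, so it can be moved across the tensor product. By \eqref{sym} for $\Phi$,
\begin{align*}
(\cl{x}{v}\bx\cl{y}{w})\tau&=(-1)^{|v|(|y|+|w|)}\cl{(x\bx y)\tau}{w\bx v}\\
&=(-1)^{(|x|+|v|)(|y|+|w|)}\cl{y}{w}\bx\cl{x}{v}.
\end{align*}

Finally, taking $v=\ell_\bk$ and $w=\ell_{\bk'}$ and using \eqref{coreprod}, we find
\begin{equation}\label{multex}
(x\ot l_\bk)\bx(y\ot l_{\bk'})=(-1)^{|l_\bk||y|}(x\bx y)s\ot l_{\bk\bk'}.
\end{equation}
If $\Phi$ is split, this is a direct sum of isomorphisms in the unreduced case. By \eqref{nat}, the isomorphism $x\ot y\mapsto(x\bx y)s$ carries the image of a unit insertion in a block of $\bk$ or $\bk'$ onto the image of the corresponding insertion in $\bk\bk'$. Hence \eqref{multex} is also an isomorphism in the reduced case.
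\end{proof}

\subsection{The main theorem}

Let $\Phi$ be monoidal, and put
\[
V=C(\Phi)(0),\qquad W=\Phi(1),\qquad M([n,m])=V^{\ot n}\ot W^{\ot m}.
\]
Since $V=C_\Phi([1,0])$ and $W=C_\Phi([0,1])$, the iterated product is a chain map
\[
\la:M(X)\longrightarrow C_\Phi(X).
\]
By \eqref{multex}, it moves the symbols $l_k$ to the right and multiplies the remaining factors in $\Phi$. It is therefore the map called $\la$ in \cite{WW}.

The pair $(V,W)$ is an \emph{$\te$--module} if there is a split monoidal functor on $\te$ with values $V$ and $W$ at $[1,0]$ and $[0,1]$. Such a functor gives associative and unital chain maps $M(X)\ot\te(X,Y)\to M(Y)$. A \emph{homotopy module} consists of chain maps of this form that are associative and unital up to chain homotopy.

Now suppose $\te$ is symmetric. Reordering tensor factors defines a product $\bx:M(X)\ot M(Y)\cong M(X+Y)$, and lets each symmetry $\sigma=1\bx\tau\bx1$ act on $M$. A (homotopy) module structure $a\ot f\mapsto a\star f$ is \emph{$\Sigma$--equivariant} if it is symmetric monoidal, that is, if
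\begin{equation}\label{equiv}
\begin{aligned}
(a\bx b)\star(f\bx g)&=(-1)^{|b||f|}(a\star f)\bx(b\star g),\\
a\star(\sigma f)&=(a\sigma)\star f,\qquad a\star(f\sigma)=(a\star f)\sigma.
\end{aligned}
\end{equation}
Maps between $M$ and $C_\Phi$ are \emph{symmetric monoidal} if they commute with $\bx$ and with the symmetries.

\begin{thm}[{\cite[Thm.~5.11]{WW}}]\label{action}
Let $\e$ be a prop with $\Ai$--multiplication, $\te$ an extension of $C\e$, and $\Phi:\e\to\Ch$ a monoidal functor. There are chain maps
\[
M(X)\ot\te(X,Y)\xrightarrow{\ \gamma\ }C_\Phi(Y)\xleftarrow{\ \la\ }M(Y),
\]
natural in $\Phi$, with the following properties.
\begin{enumerate}
\item[(a)] If $\Phi$ is split, then $\la$ is invertible and $\la^{-1}\circ\gamma$ makes $(V,W)$ an $\te$--module.
\item[(b)] If $\Phi$ is h-split, then for any choice of chain homotopy inverses $\la^{-1}$, the maps $\la^{-1}\circ\gamma$ make $(V,W)$ a homotopy $\te$--module.
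\item[(c)] If moreover $\te$ is symmetric and $\Phi$ and $\la^{-1}$ are symmetric monoidal, the structure is $\Sigma$--equivariant. In case {\rm(a)} the condition on $\la^{-1}$ is automatic.
\end{enumerate}
If the multiplication is unital, the same holds for the reduced complexes and extensions of the reduced core category.
\end{thm}

\begin{proof}
Set $\gamma(a\ot f)=\la(a)f$, using the action \eqref{act}. This is a chain map, natural in $\Phi$. Given $\la^{-1}$, write $a\star f=\la^{-1}(\la(a)f)$.

(a) By Proposition~\ref{prod}, $C_\Phi$ is a split monoidal functor on $\te$. So $\la$ is an isomorphism, and $\star$ is the action of this functor transported along $\la$.

(b) We have $a\star1=\la^{-1}\la(a)$, and
\[
(a\star f)\star g=\la^{-1}\Big(\big(\la\la^{-1}(\la(a)f)\big)g\Big),\qquad
a\star(fg)=\la^{-1}\big((\la(a)f)g\big).
\]
Homotopies from $\la^{-1}\la$ and $\la\la^{-1}$ to the identity therefore give unitality and associativity up to chain homotopy.

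(c) For $v\in V$ and $w\in W$, formulas \eqref{multex} and \eqref{sym} give $w\bx v=(-1)^{|v||w|}v\bx w$ in $C_\Phi([1,1])$. By associativity, it follows that $\la(a\bx b)=\la(a)\bx\la(b)$. Since $C_\Phi$ is symmetric monoidal and $M$ is spanned by products, $\la$ also commutes with the symmetries. Thus $\la$ is symmetric monoidal, and so is its inverse in case (a). The identities \eqref{equiv} hold for the action on $C_\Phi$, and they pass to $\star$ because both $\la$ and $\la^{-1}$ commute with $\bx$ and with the symmetries.

Lemma~\ref{key} and Proposition~\ref{prod} include the reduced case, so this proves both versions.
\end{proof}

The Main Theorem is part (a) for an $\e$--algebra.

\section{Complements}\label{comp}

\subsection{Reading off the action}\label{explicit}

To compute the action of $f\in\te(X,Y)$, expand the composite $\ell_\bk f\in\te(p_\bk,Y)$ as $\sum_\bj g_\bj\ot l_\bj$, with $g_\bj$ in $\e$. Then \eqref{act} reads
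\[
(x\ot l_\bk)f=\sum_\bj xg_\bj\ot l_\bj.
\]
This is the formula found by tracing the diagram in the proof of \cite[Thm.~5.11]{WW}, so the two constructions agree.

Two further facts can be read off. First, $\ell_\bk=\ell_{k_1}\bx\dots\bx\ell_{k_n}\bx1_m$, so naturality of $\tau$ shows that the symmetries of $\te$ act on $C^n(\Phi)(m)$ by permuting blocks, as in \cite{WW}. Second, let $F:\te\to\te'$ be a functor of extensions that is the identity on objects, restricts to a map of props with (unital) $\Ai$--multiplication, and preserves the $\ell_\bk$. Then $\ell_\bk F(f)=\sum_\bj F(g_\bj)\ot l_\bj$, so $f$ and $F(f)$ act in the same way on the Hochschild complexes of any functor on $\e'$. This is the naturality of \cite[Thm.~5.13]{WW}.

\subsection{Existence of homotopy inverses}

Part (b) of the theorem concerns an arbitrary choice of $\la^{-1}$. Here is a condition under which there is one. The first assertion below is stated in \cite[Prop.~5.10]{WW} without a hypothesis on torsion. We use that hypothesis to tensor quasi-isomorphisms, and make no claim without it.

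\begin{prop}
Let $\Phi$ be h-split. If each $\Phi(p)$ is degreewise torsion-free, then $\la$ is a quasi-isomorphism. If each $\Phi(p)$ is degreewise free, then $\la$ is a chain homotopy equivalence. Both statements also hold in the reduced case.
\end{prop}

\begin{proof}
By the K\"unneth theorem, the iterated products
\[
P_\bk:\Phi(k_1)\ot\dots\ot\Phi(k_n)\ot\Phi(1)^{\ot m}\longrightarrow\Phi(p_\bk)
\]
are quasi-isomorphisms. Filter the source and target of $\la$ by $k_1+\dots+k_n$. The filtrations are exhaustive and bounded below, and in the unreduced case the associated graded map is a sum of shifts of the $P_\bk$. Hence $\la$ is a quasi-isomorphism.

In the reduced case we use the classical normalizing projection (compare \cite[VIII.6]{ML}). Let $u_j$ insert the unit in position $j$, let $r_j$ apply $m_2$ in positions $j-1$ and $j$, and put
\[
\pi_k=(1-r_2u_2)\cdots(1-r_ku_k)\in\e(k,k).
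\]
We have $u_j(1-r_iu_i)=(1-r_iu_i)u_j$ for $2\le i<j$, and $u_j(1-r_ju_j)=0$. So $u_j\pi_k=0$ for $2\le j\le k$. Thus $\pi_k$ kills degenerate elements, and it is the identity modulo them. It follows that $\pi_{k_1},\dots,\pi_{k_n}$ define projections of the source and target of $P_\bk$, commuting with $P_\bk$, whose kernels are the degenerate parts. The reduced $P_\bk$ is therefore a retract of the unreduced one, and the same filtration argument applies.

If the $\Phi(p)$ are degreewise free, so are the source and target of $\la$, in the reduced case because they are graded summands of the unreduced ones. The cone of $\la$ is then an acyclic complex of free abelian groups, and hence contractible.
\end{proof}

\end{document}
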